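# Structure and sharp uniformization of complete Chern-flat manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wu and Yang proved that the universal cover of a complete Chern-flat Hermitian manifold is biholomorphic to a complex Lie group if the torsion has polynomial growth. We prove this for subexponential growth, which is optimal in every dimension $n\ge 3$. In dimension two we remove the growth hypothesis and classify the metrics, answering two of their questions. In all dimensions, with no hypothesis on the torsion, we show that the universal cover is a holomorphic fibre bundle over a homogeneous space, with complete Chern-flat fibres of smaller dimension. In particular, it is biholomorphic to $\mathbb C^n$ whenever it is contractible.

## 1. Introduction

Manifolds are connected. A Hermitian manifold $(M,g)$ is *Chern-flat* if its Chern connection has zero curvature. We write $T$ for the Chern torsion, $\widetilde M$ for the universal cover, and $n=\dim_{\mathbb C}M$.

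### Previous results

Let $M$ be complete and Chern-flat.

- If $M$ is compact, then $\widetilde M$ is a complex Lie group with a left-invariant metric (Boothby [B]).
- The same holds if $|T|$ has growth order less than one (Miao–Wu–Yang [MWY]).
- If $|T|$ has polynomial growth, then $\widetilde M$ is biholomorphic to $\mathbb C^l\times G_0$, with $G_0$ a complex Lie group. Without any growth hypothesis, $\widetilde M$ is elliptic in Gromov's sense. This is the main theorem of Li–Wu–Yang [LWY], and to my knowledge the best previous result.

Let $Q=\{z_1^2+z_2^2+z_3^2=1\}\subset\mathbb C^3$. In [LWY, §5.1] a complete Chern-flat metric with torsion of exponential growth is constructed on $Q\times\mathbb C$, which is not a Lie group. In [LWY, §1.2] the authors raise the problem of superpolynomial torsion. They also ask whether $Q$ has a complete Chern-flat metric, and whether the family (1) below contains all such metrics on $\mathbb C^2$.

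### New results

Fix $p\in M$. For a function or tensor $f$, put $\mathsf M_f(r)=\sup_{d(p,x)\le r}|f(x)|$. Call $f$ *subexponential* if
$$\liminf_{r\to\infty}\frac{\log^+\mathsf M_f(r)}{r}=0 .$$
This condition concerns only a sequence of radii.

**Theorem A (sharp uniformization).** *Let $M$ be complete and Chern-flat with subexponential torsion. Then $\widetilde M$ is biholomorphic to $\mathbb C^l\times G_0$ for a simply connected complex Lie group $G_0$. In particular, $\widetilde M$ is Stein.*

*For every $n\ge3$ and $\varepsilon>0$, the first conclusion fails for some complete Chern-flat $n$-fold with $\mathsf M_T(r)\le\varepsilon e^{\varepsilon r}$.*

The counterexamples are obtained by rescaling the example of [LWY]. The positive part follows from a gap theorem.

**Theorem B (growth gap).** *If a simply connected complete Chern-flat manifold carries a nonconstant subexponential holomorphic function, then it carries a nonconstant holomorphic function with parallel differential, hence of linear growth.*

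Theorem B and all the following results assume nothing about the torsion.

**Theorem C (structure).** *Let $M$ be simply connected, complete and Chern-flat, with $n\geq1$. There is a holomorphic fibre bundle $\pi:M\to B=H\backslash G$ with the following properties.*

1. *$G$ is a complex Lie group, $\operatorname{Lie}H$ is a maximal proper complex subalgebra of $\operatorname{Lie}G$, and $B$ is simply connected of dimension $q\ge1$.*
2. *The fibres are connected, and are complete and Chern-flat in the induced metric.*
3. *Parallel vector fields project to fundamental vector fields of $G$.*
4. *Either $G$ is semisimple, or $B\cong\mathbb C^q$ and the bundle is holomorphically trivial.*

The theorem applies again to the universal cover of a fibre, so it gives an induction on dimension.

**Corollary D.** *Let $M$ be complete and Chern-flat.*

1. *$\widetilde M$ has the homotopy type of a finite complex, and $\sum_{k\ge2}\dim\pi_k(M)\otimes\mathbb Q<\infty$.*
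2. *If $\widetilde M$ is contractible, or merely $\mathbb Q$-acyclic, then $\widetilde M$ is biholomorphic to $\mathbb C^n$.*

**Theorem E (surfaces).** *Every simply connected complete Chern-flat surface is holomorphically isometric to $\mathbb C^2$ with the metric $\sqrt{-1}\,(\varphi^1\wedge\overline{\varphi^1}+\varphi^2\wedge\overline{\varphi^2})$, where*
$$\varphi^1=dz_1+(\lambda z_1+\mu)e^{\rho(z_1)}dz_2,\qquad \varphi^2=e^{\rho(z_1)}dz_2 \tag{1}$$
*for some $\lambda,\mu\in\mathbb C$ and some entire function $\rho$. In particular, $Q$ has no complete Chern-flat metric.*

### Method

We study the Lie algebra generated by the parallel fields, which may be infinite-dimensional, through its maximal subalgebras. Theorem B combines Engel's theorem with the Cauchy estimates along flows used in [LWY]. Theorem A then follows by the splitting argument of [LWY].

For Theorem C we show that completeness excludes all of É. Cartan's infinite primitive Lie algebras. The analytic ideas are adapted from Nevanlinna theory: Wronskians, Clunie's lemma [Cl], and Borel's growth lemma.

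## 2. Complete frames

From now on $M$ is simply connected, complete and Chern-flat, unless stated otherwise. By [B], it has a global parallel holomorphic unitary frame $E_1,\dots,E_n$, and
$$T(E_i,E_j)=-[E_i,E_j]=-\sum_k c_{ij}^kE_k,\qquad c_{ij}^k\in\mathcal O(M).$$
Conversely, a metric with a holomorphic unitary frame is Chern-flat, and that frame is parallel.

Put $V=\mathbb C^n$, with standard basis $e_i$, and $E_v=\sum v_iE_i$. We identify the real and holomorphic tangent bundles and normalize lengths so that $E_v$ has length $|v|$. Completeness of a holomorphic vector field always refers to complex time.

For continuous $u:[0,1]\to V$, solutions of $\dot x=E_{u(t)}(x)$ have bounded speed, so they exist on $[0,1]$. The time-one map $\Phi_u$ is an automorphism of $M$, and depends holomorphically on holomorphic parameters in $u$. For constant $u=v$ we have $d(x,\Phi_v x)\le|v|$, and $v\mapsto\Phi_v(x)$ is an entire map which is a chart near $0$. Hence the $\Phi_v$ generate a transitive group, and bounded holomorphic functions on $M$ are constant.

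For a word $I=(i_1,\dots,i_k)$, write $|I|=k$ and $E_I=E_{i_1}\cdots E_{i_k}$. For $f\in\mathcal O(M)$,
$$E_If(x)=\partial_{t_1}\cdots\partial_{t_k}\big|_{t=0}\,f\big(\Phi_{t_ke_{i_k}}\circ\dots\circ\Phi_{t_1e_{i_1}}(x)\big). \tag{2}$$
Cauchy's inequality therefore gives
$$|E_If(p)|\le R^{-|I|}\,\mathsf M_f(|I|R)\qquad(R>0). \tag{3}$$

Let $\mathfrak g$ be the complex Lie algebra of vector fields generated by the $E_i$, and let $\mathfrak g_p=\{Z\in\mathfrak g:Z(p)=0\}$. Then $\mathfrak g=\{E_v:v\in V\}\oplus\mathfrak g_p$. Since $\mathfrak g_p$ has finite codimension, every proper subalgebra containing it lies in a maximal proper subalgebra.

Let $\mathcal Uf$ be the linear span of $1$, $f$ and all $E_If$. This space is stable under $\mathfrak g$.

**Lemma 1.** *If $f\in\mathcal O(M)$ is nonconstant, then*
$$\mathfrak k_f=\{Z\in\mathfrak g:\ Zh(p)=0\text{ for all }h\in\mathcal Uf\}$$
*is a proper subalgebra containing $\mathfrak g_p$.*

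*Proof.* It contains $\mathfrak g_p$, and it is a subalgebra because $\mathcal Uf$ is $\mathfrak g$-stable. If $\mathfrak k_f=\mathfrak g$, then $E_v^kf(p)=0$ for all $v$ and all $k\ge1$. Thus $f(\Phi_vp)=f(p)$ for all $v$, so $f$ is constant. ∎

We use the Nagano–Sussmann orbit theorem [N, Su]. It states that each orbit of a family of real-analytic vector fields is a connected immersed submanifold, whose tangent space at every point is the evaluation of the Lie algebra generated by the family. The next lemma is a standard type of consequence.

**Lemma 2.** *Let $\varpi:P\to M$ be a holomorphic map of complex manifolds. Let $Z\mapsto\widehat Z$ be a Lie algebra homomorphism lifting $\mathfrak g$ to holomorphic vector fields on $P$, with every $\widehat E_v$ complete. Suppose $\varpi(a)=p$ and $\widehat Z(a)=0$ for all $Z\in\mathfrak g_p$. Then $\varpi$ has a holomorphic section through $a$ to which every $\widehat Z$ is tangent.*

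*Proof.* Let $O$ be the orbit of $a$ under the time-one maps $\widehat\Phi_v$ of the fields $\widehat E_v$. Its tangent spaces are $\{\widehat Z(y):Z\in\mathfrak g\}$, so it is a complex immersed submanifold. Evaluation at $a$ shows that its dimension is $n$. Thus $\varpi|_O$ is a local biholomorphism. It is surjective by transitivity.

Given $x\in M$, choose a ball $U\subset V$ about $0$ on which $v\mapsto\Phi_v(x)$ is a chart, with image $U_x$. Since each $\widehat\Phi_v$ is invertible, the sets
$$\{\widehat\Phi_v(y):v\in U\},\qquad y\in O\cap\varpi^{-1}(x),$$
are disjoint sheets over $U_x$ whose union is $O\cap\varpi^{-1}(U_x)$. So $\varpi|_O$ is a covering. As $M$ is simply connected, it has an inverse, which is the required section. ∎

Taking $P=M\times X$ gives the following.

**Lemma 3.** *Let $Z\mapsto Z^X$ be a homomorphism from $\mathfrak g$ to the holomorphic vector fields on a complex manifold $X$. Suppose every $E_v^X$ is complete, and that $o\in X$ satisfies $Z^X(o)=0$ for all $Z\in\mathfrak g_p$. Then there is a holomorphic map $\pi:M\to X$ with $\pi(p)=o$ and $d\pi(Z)=Z^X\circ\pi$ for all $Z\in\mathfrak g$.*

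## 3. Subexponential growth

### Proof of Theorem B

Let $f$ be nonconstant and subexponential. Choose a maximal proper subalgebra $\mathfrak m\supset\mathfrak k_f$.

*Claim: every $Z\in\mathfrak m$ acts nilpotently on the finite-dimensional space $\mathfrak g/\mathfrak m$.*

Let $\lambda$ be an eigenvalue. Choose a nonzero functional $\xi$ on $\mathfrak g$ that vanishes on $\mathfrak m$ and satisfies $\xi\circ\operatorname{ad}Z=\lambda\xi$.

The functionals $Y\mapsto Yh(p)$, for $h\in\mathcal Uf$, form a linear space separating the points of the finite-dimensional space $\mathfrak g/\mathfrak k_f$. They therefore exhaust its dual. Hence $\xi(Y)=Yh(p)$ for some $h\in\mathcal Uf$. Choose $i$ with $\xi(E_i)\ne0$. For all $k\geq1$,
$$\lambda^k\xi(E_i)=\big((\operatorname{ad}Z)^kE_i\big)h(p)=\sum_{j=0}^k(-1)^j\binom kj Z^{k-j}E_iZ^jh(p).$$

As a differential operator, $Z=\sum_{1\le|I|\le m}a_IE_I$ with constant coefficients. Put $a=\sum|a_I|$. The right side above is a linear combination of numbers $E_If(p)$ with $k\le|I|\le km+m'$. The absolute values of its coefficients sum to at most $C(2a)^k$. Here $C$ and $m'$ depend only on $h$. By (3), for every $R\ge1$,
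$$|\lambda|^k|\xi(E_i)|\le C\,(2a/R)^k\,\mathsf M_f\big((km+m')R\big).$$

Fix $R$, and choose $r_j\to\infty$ with $\log^+\mathsf M_f(r_j)=o(r_j)$. Let $k_j$ be the largest integer with $(k_jm+m')R\le r_j$. Then $k_j\sim r_j/(mR)$. Taking $k_j$-th roots and passing to the limit gives $|\lambda|\le2a/R$. Since $R$ is arbitrary, $\lambda=0$. This proves the claim.

By Engel's theorem there is $Y\notin\mathfrak m$ with $[\mathfrak m,Y]\subset\mathfrak m$. The subalgebra $\mathfrak m+\mathbb CY$ equals $\mathfrak g$ by maximality. Thus $\mathfrak m$ is the kernel of a nonzero Lie algebra homomorphism $\chi:\mathfrak g\to\mathbb C$.

Apply Lemma 3 to $X=\mathbb C$ and $Z^X=\chi(Z)\,d/dz$. We obtain $u\in\mathcal O(M)$ with $E_vu=\chi(E_v)$ for all $v$. So $du$ is parallel and nonzero. ∎

### Proof of Theorem A

The covering map does not increase distances, so the hypothesis passes to $\widetilde M$. Assume that $M$ is simply connected, and use induction on $n$.

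Suppose all $c_{ij}^k$ are constant. Then $\dim\mathfrak g=n$ and $\mathfrak g_p=0$. Let $G_0$ be the simply connected group with Lie algebra $\mathfrak g$. Lemma 3 gives a map $M\to G_0$ carrying our frame to a left-invariant frame. It is a local isometry from a complete manifold, hence a covering, hence a biholomorphism.

Otherwise some $c_{ij}^k$ is nonconstant and subexponential. By Theorem B, after a constant unitary change of frame, there is $u\in\mathcal O(M)$ with
$$u(p)=0,\qquad E_1u=1,\qquad E_iu=0\quad(i\ge2).$$
We now split as in [LWY]. Put $\Sigma=u^{-1}(0)$. The map $(t,y)\mapsto\Phi_{te_1}(y)$ is a biholomorphism $\mathbb C\times\Sigma\to M$, with inverse $x\mapsto(u(x),\Phi_{-u(x)e_1}x)$. Hence $\Sigma$ is connected and simply connected. It is complete because it is closed.

The fields $E_2,\dots,E_n$ form a holomorphic unitary frame on $\Sigma$. So $\Sigma$ is Chern-flat, and its torsion is the restriction of $T$. Since $d_\Sigma\ge d_M$, this torsion is subexponential, and the induction hypothesis applies. Finally, simply connected complex Lie groups are Stein [MM].

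For sharpness, the metric on $Q\times\mathbb C$ in [LWY, §5.1] satisfies $\mathsf M_T(r)\le Ce^{Cr}$. Multiplying lengths by $c$ changes this bound to $(C/c)e^{Cr/c}$. Take $c\ge C/\varepsilon$ and form the product with Euclidean $\mathbb C^{n-3}$. The result is simply connected with $\pi_2\cong\mathbb Z$, whereas every Lie group has $\pi_2=0$. ∎

## 4. A Clunie-type lemma

The next lemma takes the place of all growth hypotheses in the rest of the paper.

**Lemma 4.** *Let $f,\eta\in\mathcal O(M)$ with $\eta\not\equiv0$, and let $b,m$ be positive integers. Put*
$$J=\max\{1,\ |E_If|:\ 0\le|I|\le m\}.$$
*If $|\eta|\max(1,|f|)^{4b}\le CJ^b$ on $M$, then $f$ is constant.*

*Proof.* The functions $\varphi=\log^+|f|$ and $\psi=\frac1{2b}\log|\eta|$ are plurisubharmonic. Let $\ell=nm$, and let $(i_1,\dots,i_\ell)$ be the word $(1,\dots,n)$ repeated $m$ times. It contains every word of length at most $m$ as a subsequence. Put
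$$\Psi_x(t)=\Phi_{t_\ell e_{i_\ell}}\circ\dots\circ\Phi_{t_1e_{i_1}}(x),\qquad t\in\mathbb C^\ell .$$
By (2), every $E_If(x)$ with $|I|\le m$ is a Taylor coefficient of $f\circ\Psi_x$ at $0$, of order $|I|$.

For $j\ge1$ and an upper semicontinuous function $\phi$ on $M$, let $\mathcal A_j\phi(x)$ be the mean of $\phi\circ\Psi_x$ over the torus $|t_1|=\dots=|t_\ell|=2^{-j}$. The operator $\mathcal A_j$ is additive and monotone, and fixes constants. By plurisubharmonicity, $\mathcal A_j\psi\ge\psi$.

Fix $\epsilon\in(0,1)$ with $\big(\frac{1+\epsilon}{1-\epsilon}\big)^\ell\le2$. Since $\varphi\ge0$, the Poisson inequality in each variable gives
$$\varphi(\Psi_x(t))\le2\mathcal A_j\varphi(x)\qquad\text{when }\max_i|t_i|\le\epsilon2^{-j}.$$
By Cauchy's inequality,
$$\log J\le2\mathcal A_j\varphi+m\log(2^j/\epsilon).$$
The hypothesis says that $2\varphi+\psi\le\frac12\log J+\text{const}$. Hence there is $C_1>0$, independent of $j$ and of the point, with
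$$\mathcal A_j\varphi\ge2\varphi+\psi-C_1j. \tag{4}$$

Put $u_0=\varphi$ and $u_j=\mathcal A_1\cdots\mathcal A_j\varphi$. Applying $\mathcal A_1\cdots\mathcal A_{j-1}$ to (4) gives $u_j\ge2u_{j-1}+\psi-C_1j$. Since $\sum j2^{-j}=2$, it follows that
$$2^{-j}u_j\ge\varphi+(1-2^{-j})\psi-2C_1 .$$

On the other hand, $u_j(x)$ is an average of values of $\varphi$ at points within distance $\ell\sum_{i\geq1}2^{-i}=\ell$ of $x$. This ball is compact by completeness, so $u_j(x)$ is bounded in $j$. Letting $j\to\infty$ gives $\varphi+\psi\le2C_1$ on $M$.

Thus $\eta$ and $\eta f^{2b}$ are bounded, hence constant. Since $\eta\not\equiv0$, the function $f$ is constant. ∎

## 5. Primitive quotients are finite-dimensional

Let $W_q$ be the Lie algebra of formal vector fields at $0\in\mathbb C^q$, with the formal topology. A subalgebra is *transitive* if its values at $0$ span $\mathbb C^q$. We use the following classical result [Ca, G], in the formulation of [K, §1].

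**Cartan's theorem.** *Let $\mathfrak l\subset W_q$ be a closed, transitive, infinite-dimensional subalgebra whose elements vanishing at $0$ form a maximal subalgebra. After a formal change of coordinates, $\mathfrak l$ is one of the following:*

- *$W_q$;*
- *the algebra of all fields preserving the standard volume form, either exactly or up to a constant factor ($q\ge2$);*
- *the algebra of all fields preserving the standard symplectic form, either exactly or up to a constant factor ($q$ even);*
- *the algebra of all contact fields of the standard contact structure ($q\ge3$ odd).*

We need only one consequence.

**Lemma 5.** *For such an $\mathfrak l$ there is a nonzero covector $\xi$ at $0$ with the following property. For every homogeneous polynomial $P$ of degree $j\ge0$, there is $Z\in\mathfrak l$ with*
$$Z=Z_{(j)}+O(|z|^{j+1}),\qquad \xi(Z_{(j)})=P, \tag{5}$$
*where $Z_{(j)}$ has homogeneous coefficients of degree $j$.*

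*Proof.* The assertion is invariant under formal changes of coordinates, so we check the list.

For $W_q$, take $\xi=dz_1$ and $Z=P\partial_1$. In the volume cases, take $\xi=dz_1$ and $Z=P\partial_1+P'\partial_2$, where $P'$ is homogeneous of degree $j$ and $\partial_2P'=-\partial_1P$.

In the contact case, use the form $\theta=dt-\sum y_i\,dx_i$. Choose $h$ homogeneous of degree $j+1$ with $h_{y_1}=P$, and put
$$Z=\sum_i\big(h_{y_i}\partial_{x_i}-(h_{x_i}+y_ih_t)\partial_{y_i}\big)+\Big(\sum_iy_ih_{y_i}-h\Big)\partial_t .$$
Then $\mathcal L_Z\theta=-h_t\theta$, and (5) holds with $\xi=dx_1$. In the symplectic cases, choose $h$ and $\xi$ in the same way and take $Z=\sum(h_{y_i}\partial_{x_i}-h_{x_i}\partial_{y_i})$. ∎

**Proposition 6.** *Let $\mathfrak m$ be a maximal proper subalgebra of $\mathfrak g$ containing $\mathfrak g_p$. Then $\mathfrak m$ contains an ideal of $\mathfrak g$ of finite codimension.*

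*Proof.* Put $q=\dim\mathfrak g/\mathfrak m$.

**Step 1: an invariant foliation.** Vector fields on $M$ lift naturally to the Grassmann bundle of $(n-q)$-planes in $TM$. The lift preserves brackets and completeness. The linearization at $p$ of a field $Z\in\mathfrak g_p$ is $Y(p)\mapsto[Y,Z](p)$, and it preserves the plane $\mathfrak m(p)$. Lemma 2 therefore gives a holomorphic subbundle $D\subset TM$ with $D_p=\mathfrak m(p)$, invariant under the local flows of all fields in $\mathfrak g$.

We check that $D$ is integrable. Let $S_1,S_2$ be sections of $D$ near $p$, and choose $Y_i\in\mathfrak m$ with $Y_i(p)=S_i(p)$. Since $[Y_1-S_1,Y_2-S_2]$ vanishes at $p$,
$$[S_1,S_2](p)=\big([Y_1,S_2]+[S_1,Y_2]-[Y_1,Y_2]\big)(p)\in D_p .$$
So the Frobenius tensor of $D$ vanishes at $p$. By transitivity it vanishes everywhere.

A *transverse chart* is a local submersion $z$ to $\mathbb C^q$ with connected fibres and $\ker dz=D$. Each $Z\in\mathfrak g$ projects to a vector field $\bar Z$ in the variables $z$. Fix such a chart with $z(p)=0$. Taylor expansion gives a homomorphism $\mathfrak g\to W_q$ with transitive image $\bar{\mathfrak g}$, and $\bar Z(0)=0$ exactly when $Z\in\mathfrak m$. The kernel is an ideal contained in $\mathfrak m$. It suffices to show that $\dim\bar{\mathfrak g}<\infty$.

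Suppose not. Then the closure of $\bar{\mathfrak g}$ satisfies the hypotheses of Cartan's theorem. Indeed, a proper subalgebra strictly containing its isotropy algebra would pull back to a subalgebra strictly between $\mathfrak m$ and $\mathfrak g$. Let $\xi$ be given by Lemma 5. Condition (5) involves only a finite jet, so the fields in (5) may be taken in $\bar{\mathfrak g}$.

**Step 2: two spaces realizing all jets.** Let $L=\det(TM/D)$, with local frame $\nu=\partial_{z_1}\wedge\dots\wedge\partial_{z_q}$. For $e\in\mathbb Z$, call a holomorphic section of $L^e$ *basic* if it has the form $\phi(z)\nu^e$ in transverse charts. The algebra $\mathfrak g$ acts on basic sections by Lie derivative:
$$Z(\phi\,\nu^e)=(\bar Z\phi-e\,\phi\operatorname{div}\bar Z)\,\nu^e .$$

For $Y=(Y_1,\dots,Y_q)\in\mathfrak g^q$, let $[Y]$ be the image of $Y_1\wedge\dots\wedge Y_q$ in $L$. These sections are basic and have no common zero. Their linear span $\mathcal W$ is $\mathfrak g$-stable by the Leibniz rule.

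Call a linear space of basic sections *full* if its coefficients $\phi$ realize every finite jet at $z=0$. For this it suffices that, for each homogeneous $P$ of degree $j$, some element has $\phi=P+O(|z|^{j+1})$.

(a) *$\mathcal W$ is full.* Choose $Y_2,\dots,Y_q\in\mathfrak g$ whose projections at $0$ span $\ker\xi$. If $\bar Z$ satisfies (5), then
$$[(Z,Y_2,\dots,Y_q)]=\big(cP+O(|z|^{j+1})\big)\nu$$
for a fixed $c\neq0$.

(b) *If $f$ is a nonconstant basic function, then $\mathcal Uf$ is full.* All elements of $\mathcal Uf$ are basic, so $\mathfrak m\subset\mathfrak k_f$. By Lemma 1 and maximality, $\mathfrak m=\mathfrak k_f$. Thus the differentials at $0$ of elements of $\mathcal Uf$ exhaust $(\mathbb C^q)^*$. Choose $h\in\mathcal Uf$ with $dh(0)=\xi$. If $\bar Z$ satisfies (5), then $Zh=P+O(|z|^{j+1})$.

**Step 3: Wronskians.** For $k\ge1$, order the multi-indices $\alpha\in\mathbb N^q$ with $|\alpha|\le k$ by increasing length. Put
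$$N=N(k)=\binom{k+q}{q},\qquad w=w(k)=\sum_{|\alpha|\le k}\alpha_1=\frac{kN}{q+1}.$$
The last equality follows from the symmetry among $\alpha_1,\dots,\alpha_q$ and $k-|\alpha|$.

Let $s_1,\dots,s_N$ be basic sections of $L^e$, written locally as $s_i=\phi_i\nu^e$. Define
$$\operatorname{Wr}(s)=\det(\partial^\alpha\phi_i)_{\alpha,i}\;\nu^{eN-w}.$$
For $Y\in\mathfrak g^q$, write $Y^\alpha=Y_1^{\alpha_1}\cdots Y_q^{\alpha_q}$. Then
$$\det(Y^\alpha s_i)_{\alpha,i}=\operatorname{Wr}(s)\,[Y]^w. \tag{6}$$

To see this, let $A$ be the coefficient matrix of $\bar Y_1,\dots,\bar Y_q$, so that $[Y]=(\det A)\nu$. The matrix expressing the operators $Y^\alpha$ in terms of the $\partial^\beta$ is block triangular. Its diagonal blocks are $\operatorname{Sym}^jA$ for $0\le j\le k$, so its determinant is $(\det A)^w$. This proves (6).

The $[Y]$ have no common zero, so (6) also shows that $\operatorname{Wr}(s)$ is independent of the chart. It is a global holomorphic basic section of $L^{eN-w}$. In any full space we can choose $s_1,\dots,s_N$ with $\operatorname{Wr}(s)(p)\ne0$.

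**Step 4: a nonconstant basic function.** Take $k=q+2$, and write $N_0=N(k)$ and $\delta=w(k)$. Then $\delta>N_0$. By (a), we can choose $s_1,\dots,s_{N_0}\in\mathcal W$ with $\operatorname{Wr}(s)\not\equiv0$, and a nonzero $h\in\mathcal W$ with $h(p)=0$. Put
$$f=\operatorname{Wr}(s)\,h^{\delta-N_0}.$$
This is a basic holomorphic function. It vanishes at $p$ but not identically, so it is nonconstant.

Fix a nonzero section $h_0=[Y]$. By (6),
$$f\,h_0^{\delta}=\det(Y^\alpha s_i)\,h^{\delta-N_0}.$$
Every entry $Y^\alpha s_i$ lies in $\mathcal W$. So the right side is a homogeneous polynomial of degree $\delta$, with constant coefficients, in finitely many sections $h_0,h_1,\dots,h_r$ of the form $h_j=[Y^{(j)}]$. For any Hermitian metric on $L$, this gives
$$\max(1,|f|)\,|h_0|^\delta\le C\max_{0\le j\le r}|h_j|^\delta\quad\text{on }M. \tag{7}$$

**Step 5: the contradiction.** Now take $k=4\delta(q+1)$, so that $w=4\delta N$. By (b), choose $f_1,\dots,f_N\in\mathcal Uf$ whose Wronskian $\sigma$, a section of $L^{-w}$, is not identically zero.

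By (6), each function $\sigma h_j^w$ is an $N\times N$ determinant with entries in $\mathcal Uf$. Hence, for a suitable $m$ and with $J$ as in Lemma 4,
$$|\sigma h_j^w|\le C'J^N\qquad(0\le j\le r).$$
Put $\eta=(\sigma h_0^w)^\delta$, a holomorphic function which is not identically zero. Raise (7) to the power $w$ and multiply by $|\sigma|^\delta$. This gives
$$|\eta|\max(1,|f|)^{4\delta N}\le C^w\max_j|\sigma h_j^w|^\delta\le C''J^{\delta N}.$$
Lemma 4, with $b=\delta N$, says that $f$ is constant. This contradicts Step 4. ∎

## 6. The fibration and its consequences

### Proof of Theorem C

Choose a maximal proper subalgebra $\mathfrak m\supset\mathfrak g_p$, and let $\mathfrak n$ be the largest ideal of $\mathfrak g$ contained in it. By Proposition 6, $\mathfrak s=\mathfrak g/\mathfrak n$ is finite-dimensional. Its maximal subalgebra $\mathfrak h=\mathfrak m/\mathfrak n$ contains no nonzero ideal of $\mathfrak s$.

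Let $G$ be the simply connected complex group with Lie algebra $\mathfrak s$, and let $H$ be the connected subgroup with Lie algebra $\mathfrak h$. By maximality, $\mathfrak h$ is either an ideal or its own normalizer. In the first case $H$ is trivial. In the second, $H$ is the identity component of the normalizer of $\mathfrak h$ in $G$. Thus $H$ is closed, and $B=H\backslash G$ is simply connected. This gives assertion 1.

Left-invariant fields on $G$ descend to complete fields on $B$. Lemma 3 gives $\pi:M\to B$ with $d\pi(Z)=Z^B\circ\pi$, which is assertion 3. The map $\pi$ is a submersion at $p$, hence everywhere by transitivity. Its image is invariant under the flows of the $E_v^B$. The corresponding one-parameter subgroups generate $G$, so $\pi$ is onto.

For $b\in B$, the map $v\mapsto E_v^B(b)$ from $V$ to $T_bB$ is therefore surjective. Let $V_b$ be its kernel, and put $F_b=\pi^{-1}(b)$. For $v$ near $0$ in a complement of $V_b$, the map
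$$(v,y)\longmapsto\Phi_v(y),\qquad y\in F_b,$$
is a local trivialization of $\pi$. The fibres are connected because $B$ is simply connected.

At each $y\in F_b$ we have $T_yF_b=\{E_v(y):v\in V_b\}$. An orthonormal basis of $V_b$ thus gives a holomorphic unitary frame on $F_b$. So $F_b$ is Chern-flat, and it is complete because it is closed. This gives assertion 2.

Suppose $\mathfrak s$ is not semisimple. We use the classical argument for primitive algebras (see [D]). Let $\mathfrak a\neq0$ be an abelian ideal. Maximality gives $\mathfrak s=\mathfrak h+\mathfrak a$. Then $\mathfrak h\cap\mathfrak a$ is an ideal, hence zero. So $G=H\ltimes\mathfrak a$, and $G$ acts on $B\cong\mathfrak a\cong\mathbb C^q$ by affine maps. By maximality again, the linear part of this action is irreducible.

Since $B$ is now Stein, the surjection $B\times V\to TB$ has a holomorphic right inverse $\tau$. For $b\in\mathbb C^q$, put $u_b(t)=\tau_{tb}(b)$. The path $\beta(t)=tb$ solves $\dot\beta=E^B_{u_b(t)}(\beta)$, so $\Phi_{u_b}$ maps $F_0$ onto $F_b$. Hence $(b,y)\mapsto\Phi_{u_b}(y)$ is a biholomorphism $\mathbb C^q\times F_0\to M$ over $B$. This gives assertion 4. ∎

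### Proof of Corollary D

We may assume that $M$ is simply connected. Use induction on $n$, the case $n=0$ being trivial. Let $F\to M\to B$ be the bundle just constructed.

Choose maximal compact subgroups $K_H\subset H$ and $K\subset G$ with $K_H\subset K$. A connected Lie group deformation retracts onto a maximal compact subgroup. Hence $B$ is homotopy equivalent to the closed simply connected manifold $K_H\backslash K$.

(1) The homotopy groups of a compact Lie group are finitely generated, and all but finitely many are finite [Se]. The same therefore holds for $B$. It holds for $\widetilde F$ by induction, and $\pi_k(F)=\pi_k(\widetilde F)$ for $k\ge2$. The exact sequence $\pi_k(F)\to\pi_k(M)\to\pi_k(B)$ gives it for $M$.

Since $M$ is simply connected, its homology groups are then finitely generated [Se]. They vanish above degree $2n$, so $M$ has the homotopy type of a finite complex [H, Proposition 4C.1].

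(2) Let $i$ and $j$ be the largest degrees in which $B$ and $F$, respectively, have nonzero rational homology. In the Serre spectral sequence, the corner term
$$E^2_{i,j}=H_i(B;\mathbb Q)\otimes H_j(F;\mathbb Q)\neq0$$
survives. As $M$ is $\mathbb Q$-acyclic, $i=j=0$. So the closed orientable manifold $K_H\backslash K$ is a point, and $K\subset H$.

If $G$ were semisimple, $\operatorname{Lie}K$ would be a real form of $\mathfrak s$, forcing $\mathfrak h=\mathfrak s$. Hence $G$ is not semisimple, and $M\cong\mathbb C^q\times F$. The fibre $F$ is then simply connected and $\mathbb Q$-acyclic, so $F\cong\mathbb C^{n-q}$ by induction. ∎

## 7. Surfaces: proof of Theorem E

We use the following elementary fact.

(∗) *Two zero-free complete holomorphic vector fields on a connected Riemann surface are constant multiples of each other.*

Indeed, the flow of the first gives a universal covering by $\mathbb C$ on which that field is $\partial_t$. The second lifts to a complete field on $\mathbb C$. Such a field is affine, and since it has no zero it is constant.

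Let $n=2$, and take $\pi:M\to B$ from the proof of Theorem C.

**The case $\dim B=2$ is impossible.** Here $M\cong B$. By Lie's classification [L], the finite-dimensional primitive Lie algebras of vector fields in two complex variables are the projective, affine and special affine algebras. If $G$ is semisimple, then $B=\mathbb P^2$, which is not parallelizable.

Otherwise $M=\mathbb C^2$ and $E_i(z)=A_iz+b_i$, where $A_1,A_2$ generate an irreducible linear Lie algebra. The polynomial $\det(E_1,E_2)$ has no zeros, so it is constant. Its quadratic part gives $\det(A_1z,A_2z)\equiv0$. There are three possibilities.

- If $A_1$ has a nonzero eigenvalue, a corresponding eigenvector is also an eigenvector of $A_2$.
- If $A_1$ is nonzero and nilpotent, the identity forces $\operatorname{im}A_2\subset\operatorname{im}A_1$, and $\operatorname{im}A_1$ is a line.
- If $A_1=0$, any eigenline of $A_2$ is invariant under both matrices.

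In each case there is a common invariant line, contradicting irreducibility.

Thus $B$ is a simply connected Riemann surface with a nonzero complete vector field. So $B$ is $\mathbb P^1$ or $\mathbb C$.

**The case $B=\mathbb P^1$ is impossible.** In an affine coordinate $z$, write $E_1^B=a(z)\partial_z$ and $E_2^B=b(z)\partial_z$. These fields have no common zero. Every holomorphic field on $\mathbb P^1$ has a zero, so $a\not\equiv0$.

On $\pi^{-1}(\mathbb C)$, put $X=b(z)E_1-a(z)E_2$. This field is zero-free and tangent to the fibres. On each fibre it equals a fixed $E_v$, so it is complete there.

The flow of $E_1$ maps fibres biholomorphically onto fibres. By (∗), it multiplies $X$ by a factor that is constant on each fibre. Differentiating in time gives $[E_1,X]=\kappa(z)X$, that is,
$$a\,[E_1,E_2]=ab'E_1-aa'E_2-\kappa X .$$
So the functions $c_{12}^k$ are constant on the fibres over $\{a\ne0\}$, and by continuity on all fibres. They descend to holomorphic functions on $\mathbb P^1$, and are therefore constant.

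Then $\mathfrak g$ is two-dimensional, hence solvable. But its nonzero quotient $\mathfrak s$ is semisimple by Theorem C(4). This is a contradiction.

**The case $B=\mathbb C$.** The fields $E_v^B$ are complete, hence affine, and they have no common zero. So they include a nonzero constant field. After a constant unitary change of frame and a rescaling of the coordinate $z_1$ on $B$, we have
$$E_1^B=\partial_{z_1},\qquad E_2^B=-(\lambda z_1+\mu)\partial_{z_1}$$
for some $\lambda,\mu\in\mathbb C$.

The flow of $E_1$ identifies $M$ with $\mathbb C\times F_0$. The fibre $F_0$ is simply connected and has a zero-free complete field, so $F_0\cong\mathbb C$. We obtain global coordinates $(z_1,z_2)$ on $M$ with $E_1=\partial_{z_1}$.

The field $E_2+(\lambda z_1+\mu)E_1$ is tangent to the fibres, zero-free, and complete on each fibre. By (∗), it equals $e^{-\rho(z_1)}\partial_{z_2}$ for an entire function $\rho$. Thus
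$$E_1=\partial_{z_1},\qquad E_2=-(\lambda z_1+\mu)\partial_{z_1}+e^{-\rho(z_1)}\partial_{z_2},$$
and the dual coframe is (1).

Finally, $Q$ is simply connected and has $\pi_2(Q)\cong\mathbb Z$. It is not biholomorphic to $\mathbb C^2$, so it has no complete Chern-flat metric. ∎

Conversely, every metric (1) is Chern-flat and complete. Along a curve of finite length,
$$\dot z_1=u_1-(\lambda z_1+\mu)u_2,\qquad \dot z_2=e^{-\rho(z_1)}u_2$$
with $u_1,u_2$ integrable. Gronwall's inequality bounds $z_1$, and then $z_2$ is bounded too. So the metrics (1) are exactly the simply connected complete Chern-flat surfaces.
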